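\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{The exact threshold for chromatic-choosability\\ of the power of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(m)$ be the largest list chromatic number of a $k$th power $G^k$ with chromatic number $m$. Kim, Kwon and Park proved that $f_k(m)\ge \frac{10}{9}m-1$ when $m=3^{3sk-1}$. We obtain this inequality already for $m=\lfloor 3sk/2\rfloor+1$, and we show that it cannot start earlier: for every $k\ge2$, we have $f_k(m)=m$ if and only if $m\le 3k/2$. For all $m>3k/2$, the gap $f_k(m)-m$ has order $m\ln(m/k)$, with absolute constants. We also determine $f_k(m)$ asymptotically, uniformly in $k$, as $m/k\to\infty$.
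\end{abstract}

\section{Introduction}

All graphs are finite. The \emph{$k$th power} $G^k$ of a graph $G$ is obtained by joining every two vertices at distance at most $k$. We write $\chi$, $\chi_l$ and $\omega$ for the chromatic number, the list chromatic number and the clique number. A graph $H$ is \emph{chromatic-choosable} if $\chi_l(H)=\chi(H)$. The complete multipartite graph with $r$ parts of size $n$ is denoted by $K_{n\star r}$. For $k\ge2$ and $m\ge 1$, put
\[ f_k(m)=\max\{\chi_l(G^k):\chi(G^k)=m\}. \]

Kostochka and Woodall \cite{KW} conjectured that $f_2(m)=m$. Kim and Park \cite{KP} refuted this, their smallest example being a square isomorphic to $K_{3\star5}$, and Hasanvand \cite{H} later found examples with $m=4$. Zhu asked whether some higher power is always chromatic-choosable. Kim, Kwon and Park \cite{KKP} gave a negative answer by proving
\[ f_k(m)\ge \tfrac{10}{9}m-1\qquad\text{for } m=3^{3sk-1},\ s\ge1. \]
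Independently, Kosar, Petrickova, Reiniger and Yeager \cite{KPRY} proved that $f_k(m)\ge cm\ln m$ for each $k$ and infinitely many $m$. Their construction gives order $m\ln(m/k)$ once $m/k$ is large, and they mention further examples with parts of size $n$ and $m\approx kn^2/4$. Their upper bounds are $m^2$ for even $k$ and $m^3$ for odd $k$. They asked for the order of $f_k(m)$, and whether it depends on $k$.

In this paper we find all pairs $(k,m)$ for which a gap occurs, and the order of the gap for every such pair.

\begin{theorem}\label{main}
Let $k\ge2$.
\begin{enumerate}
\item[(1)] If $m\le 3k/2$, then $f_k(m)=m$.
\item[(2)] If $m=\lfloor 3sk/2\rfloor+1$ for a positive integer $s$, then $f_k(m)\ge (10m-1)/9$.
\item[(3)] If $m>3k/2$, then $f_k(m)\ge 25m/24$.
\end{enumerate}
\end{theorem}

Thus the ratio $f_k(m)/m$ equals $1$ up to $m=\lfloor 3k/2\rfloor$, and at the next value of $m$ it is at least $10/9-1/(9m)$. The graph $G$ that we use for this value is subcubic. For larger $m$, put
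\[ N=N(k,m)=\begin{cases}(m/k)^2 & \text{if $k$ is odd},\\ \min\{m,(m/k)^2\}&\text{if $k$ is even}.\end{cases} \]

\begin{theorem}\label{main2}
As $m/k\to\infty$, uniformly in $k\ge2$, we have $f_k(m)=(1+o(1))\,m\ln N$.
\end{theorem}

\begin{corollary}\label{order}
There are absolute constants $c,C>0$ such that, for all $k\ge2$ and $m>3k/2$,
\[ c\,m\ln(m/k)\le f_k(m)-m\le C\,m\ln(m/k). \]
\end{corollary}

These results answer the question of \cite{KPRY} for all $k$ and $m$ at once. The case $k=2$ gives positive answers to the two questions of Noel \cite{Noel} recorded in \cite{KKP}.

Section 2 contains the two constructions, and Sections 3 and 4 prove the two theorems. In Section 5 we answer the question of \cite{KKP} on claw-free graphs.

\section{Construction}

The powers in \cite{KKP} are joins of copies of $K_3\square K_3$, and they are obtained from Cayley graphs of exponential size. Almost the same joins can be obtained by subdividing $K_{3,3}$.

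\begin{construction}\label{c1}
Let $n\ge2$ and $\ell=(n+1)/2$. Regard $K_{3,3}$, with parts $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$, as a metric space in which every edge is a segment of length $\ell$. The \emph{level} of a point is its distance from $\{x_1,x_2,x_3\}$. The vertices of $F_n$ are the points of integer level, and two of them are adjacent if their distance is $1$.
\end{construction}

For odd $n$, the graph $F_n$ is a subdivision of $K_{3,3}$. For even $n$, it is a subdivision in which every $y_j$ has been replaced by a triangle. In both cases $F_n$ is subcubic, and its distances agree with those of the metric space.

\begin{lemma}\label{levels}
The graph $F_n^n$ is the join of the subgraphs induced by its levels. Level $0$, and level $\ell$ when $n$ is odd, are independent sets of size $3$. Each of the other $\lfloor n/2\rfloor$ levels induces $K_3\square K_3$.
\end{lemma}

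\begin{proof}
Take points of levels $s\le t$ on the edges $x_iy_j$ and $x_{i'}y_{j'}$, respectively. The route through $x_i$ and $y_{j'}$ has length $2\ell+s-t$, which is at most $n$ if $s<t$. Now let $s=t$. If the two edges are disjoint, the distance is $\min\{2\ell,\,2\ell+2s,\,4\ell-2s\}=n+1$. If they share an end and $0<s<\ell$, it is at most $\max\{2s,2\ell-2s\}\le n$.
\end{proof}

The second construction gives the lower bound in Theorem \ref{main2}.

\begin{construction}\label{c2}
Let $k,d\ge2$ and $q\ge 1$, and let $h$ be even with $0\le h<k/2$. Let $\cF$ be a family of at least two $(q+1)$-subsets of $[2q+1]$. For $a,b\in\mathbb Z_d^2$ and $1\le t\le k+h-1$, put
\[ \pi_t(a,b)=\begin{cases}(a_1,a_2,b_1)& \text{if } t<k/2,\\ (a_1,a_2,b_1,b_2)&\text{if } k/2\le t\le k/2+h,\\ (a_1,b_1,b_2)&\text{if } t>k/2+h.\end{cases} \]
We define a digraph with two types of vertices.
\begin{itemize}
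\item The \emph{connectors} are the triples $(\mu,t,\pi_t(a,b))$ with $\mu\in[2q+1]$. Such a vertex has \emph{level} $t$. For fixed $\mu,a,b$, they form a directed path $P_\mu(a,b)$ in increasing order of level.
\item The \emph{terminals} are the triples $(S,z,a)$ with $S\in\cF$, $z\in\{0,2,\dots,h\}$ and $a\in\mathbb Z_d^2$. Such a vertex has level $z$.
\end{itemize}
For $\mu\in S$, add an arc from $(S,z,a)$ to the vertex of level $z+1$ on each path $P_\mu(a,b)$. For $\mu\notin S$, add a \emph{return arc} from the vertex of level $z+k-1$ on each path $P_\mu(a,b)$ to $(S,z,b)$. Let $G$ be the underlying graph.
\end{construction}

\begin{lemma}\label{network}
Let $m'=(h/2+1)|\cF|$. Put $\iota=1$ for even $k$ and $\iota=0$ for odd $k$. Then $G^k$ contains $K_{d^2\star m'}$, and
\[ \chi(G^k)\le m'+(2q+1)\big((k+h)d+(h+\iota)d^2\big). \]
\end{lemma}

\begin{proof}
Consider terminals $(S,z,a)$ and $(S',z',b)$ with $(S,z)\ne(S',z')$ and $z\ge z'$. If $S\ne S'$, choose $\mu\in S\setminus S'$. Then $P_\mu(a,b)$ gives a path of length $k+z'-z\le k$ between them. If $S=S'$, then $z\ge z'+2$, and we reach $(S'',z',b)$ in at most $k-2$ steps for any other $S''\in\cF$. Since $S''\cap S\neq\emptyset$, this terminal has a common neighbor with $(S,z',b)$. Hence $G^k$ contains $K_{d^2\star m'}$.

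For the coloring, let $u\ne v$ have the same level $t$, and suppose that they are terminals with the same $S$ or connectors with the same $\mu$. Suppose that a walk of length at most $k$ goes from $u$ to $v$. Define a \emph{height} along the walk by starting at $t$, adding $1$ for each arc traversed forwards, and subtracting $1$ for each arc traversed backwards. Return arcs change the level by $1-k$ and all other arcs raise it by $1$. So height and level are congruent modulo $k$.

If the final height is $t\pm k$, then the walk or its reverse is directed and has exactly one return arc. For terminals, it then leaves along some $\mu\in S$ and returns along the same $\mu$. For connectors, it enters a terminal from $\mu$ and leaves it along the same $\mu$. Both are impossible. So the final height is $t$, and the heights form an interval $J\ni t$ of length at most $k/2$.

\medskip\noindent\textbf{Claim.} \emph{If $\min J\le h$, then $u$ and $v$ agree in $a_2$, and otherwise they agree in $b_1$. If $\min J<k/2$, then they agree in $a_1$, and otherwise they agree in $b_2$.}

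\medskip
Suppose that $J\subseteq(h-k,k)$. Every vertex of the walk then has height equal to its level, or is a connector with height equal to its level minus $k$. Read the coordinate $a_1$ at vertices of the first kind, and $b_1$ at those of the second kind. The kind changes exactly at return arcs, so the value read is constant along the walk. If $J\subseteq[-k/2,k/2+h]$, the same argument applies to $a_2$ and $b_2$, because vertices of the first kind have level at most $k/2+h$ and those of the second kind have level at least $k/2$.

In the first situation $u$ and $v$ agree in $a_1$, and in the second they agree in $a_2$. Subtracting $k$ from all heights shows likewise that they agree in $b_1$ if $J\subseteq(h,2k)$, and in $b_2$ if $J\subseteq[k/2,3k/2+h]$. Since $J\subseteq[-k/2,3k/2+h]$ and $h<k/2$, the claim follows.

\medskip
For terminals, the claim gives $u=v$, a contradiction. So we may color terminals by $(S,z)$. Use a new palette for the connectors of each pair $(\mu,t)$. If $t<k/2$, then $u$ and $v$ agree in $a_1$ and in one of $a_2,b_1$, so $a_2+b_1\in\mathbb Z_d$ is a proper coloring. If $t>k/2+h$, then $a_1+b_2$ is proper for the symmetric reason. On the remaining $h+\iota$ levels, use the pair $(a_2+b_1,a_1+b_2)$.
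\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with (2) and (3). The next lemma is the list assignment argument of \cite{KKP}.

\begin{lemma}\label{count}
Suppose that $V(H)$ is partitioned into three cliques of size $m$, and that $H$ is a join of graphs of which $t$ have odd order. Then $\chi_l(H)\ge m+(t-1)/3$.
\end{lemma}

\begin{proof}
Let $\ell=\chi_l(H)$. Split a set of $\lceil3\ell/2\rceil$ colors into three parts of size at most $\lceil \ell/2\rceil$. Give the vertices of the $i$th clique all colors outside the $i$th part. These lists have size at least $\ell$. In a coloring from them, each color is used at most twice, and within a single factor of the join. Hence $\lceil3\ell/2\rceil\ge(3m+t)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Let $m>3k/2$, and let $n=sk$ be the largest multiple of $k$ with $3n/2<m$. Write $m=\lfloor3n/2\rfloor+1+e$. In $F_n$, replace each $x_i$ by a clique of $e+1$ vertices having the same neighbors as $x_i$. Call the result $F$, and put $G=F^s$, so that $G^k=F^n$.

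By Lemma \ref{levels}, $\chi(G^k)=m$. For each $i$, the vertices on the three edges at $x_i$, other than the $y_j$, form a clique of $G^k$. Adding $y_i$ when $n$ is odd, we get a partition into three cliques of size $m$. The $\lceil n/2\rceil$ nonzero levels have odd order, and so does level $0$ if $e$ is even.

Let $g=\chi_l(G^k)-m$. If $e=0$, Lemma \ref{count} gives $g\ge n/6\ge(m-1)/9$, which proves (2). In general it gives $n\le 6g+2$. Also $m\le 3(n+k)/2\le3n$. So if $g\ge1$, then $m\le 18g+6\le24g$. Lemma \ref{count} gives $g\ge1$ unless $n=2$ and $e$ is odd, that is, unless $(k,m)=(2,5)$. In that case, apply Lemma \ref{count} to the square $K_{3\star5}$ of \cite{KP}.
\end{proof}

For (1), we show that a small clique number forces $G$ to stay close to a path or a cycle. A subgraph is \emph{isometric} if its distances agree with those of $G$.

\begin{lemma}\label{spine}
Let $k\ge2$ and $r=\lfloor k/2\rfloor$. Let $G$ be a connected graph of diameter greater than $k$ with $\omega(G^k)\le k+r$. Then $G$ contains an isometric path, or an isometric cycle of length at least $2k+2$, whose deletion leaves only components with fewer than $r$ vertices.
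\end{lemma}

\begin{proof}
If $|G|\le k+r$, take a geodesic of length $k+1$. So assume $|G|>k+r$. Then every connected subgraph of diameter $\delta\le k$ has at most $\delta+r$ vertices. Otherwise we could enlarge it to $k+r+1$ vertices in at most $k-\delta$ steps, each raising the diameter by at most one, and obtain too large a clique in $G^k$. This has two consequences.
\begin{enumerate}
\item[(i)] No cycle has length between $2r+1$ and $2k+1$.
\item[(ii)] The middle vertex of a path of length $2r$ has no neighbor in a connected set of $r$ vertices disjoint from the path.
\end{enumerate}

\noindent\textbf{Case 1.} Some cycle has length greater than $2r$.

Let $Z$ be a shortest such cycle. By (i), its length is at least $2k+2$. If $Z$ were not isometric, some path meeting $Z$ only in its ends would be shorter than both arcs between these ends. With the longer arc, it would form a shorter cycle of length greater than $2r$. So $Z$ is isometric, and (ii) bounds the components of $G-V(Z)$.

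\medskip\noindent\textbf{Case 2.} Every cycle has length at most $2r$.

Let $Z=z_0\cdots z_n$ be a longest geodesic, and suppose that a component $C$ of $G-V(Z)$ has at least $r$ vertices. By (ii), every neighbor $z_i$ of $C$ has $i<r$ or $i>n-r$. We find $r$ vertices of $C$ that form a clique of $G^k$ with $z_0,\dots,z_k$, which is a contradiction.

Suppose first that only one type of neighbor occurs, say $i<r$. A geodesic from $u\in C$ to $z_n$ first meets $Z$ in some $z_i$ with $i<r$. As $d(u,z_i)+n-i\le n$, we get $d(u,z_r)\le r$. So any $r$ vertices of $C$ will do.

Otherwise some path with interior in $C$ joins $z_i$ to $z_j$, where $i<r$ and $j>n-r$. With $Z$ it forms a cycle of length at most $2r$. Hence $j-i\le r$, and every vertex of $Z$ is within distance $r$ of $z_i$ or $z_j$. If the path has at least $r$ interior vertices, take $r$ of them. If not, extend its interior to a connected set of $r$ vertices of $C$. Either way, each chosen vertex is within distance $r$ of both $z_i$ and $z_j$, so these vertices will do.
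\end{proof}

We use the following recent theorem of Tao.

\begin{prop}[{\cite[Theorem 1.1]{Tao}}]\label{tao}
Every circular-arc graph is chromatic-choosable.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\chi(G^k)\le 3k/2$. We may assume that $G$ is connected and that $G^k$ is not complete. Let $Z$ be given by Lemma \ref{spine}. Regard the edges of $G$ as unit segments, and for each vertex $v$ let $I(v)$ be the set of points of $Z$ within distance $k/2$ of $v$. By Proposition \ref{tao}, it is enough to show that these sets are arcs representing $G^k$.

If $v\in Z$, then $I(v)$ is an arc. Let $v$ lie in a component $C$ of $G-V(Z)$. Every neighbor $z\in Z$ of $C$ has $d(v,z)\le|C|<r$, and $I(v)$ is the union of the arcs with center $z$ and radius $k/2-d(v,z)$. For two such neighbors $z,z'$, some tree with at most $r$ edges contains $v,z,z'$. Hence $d(v,z)+d(z,z')+d(z',v)\le2r\le k$, and the two arcs meet. So $I(v)$ is an arc.

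If $I(u)$ meets $I(v)$, then $d(u,v)\le k$. Conversely, let $d(u,v)\le k$. If $u$ and $v$ lie in the same component of $G-V(Z)$, then both arcs contain its neighbors on $Z$. Otherwise some geodesic from $u$ to $v$ meets $Z$ in a subpath that starts in $I(u)$ and ends in $I(v)$. The closed sets $I(u)$ and $I(v)$ cover this subpath, so they meet.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We have $N\ge m/k$, so $N$ and $m$ tend to infinity with $m/k$.

\subsection{The lower bound}

We need a sharp form of Alon's lower bound \cite{Alon}, which follows from the usual random choice of lists.

\begin{lemma}\label{multi}
If $n\to\infty$ and $m'/\ln n\to\infty$, then $\chi_l(K_{n\star m'})\ge(1-o(1))m'\ln n$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, and put $s=\lceil\ln n\rceil$ and $\tau=\lfloor(1-\eta)s^2\rfloor$. Choose $n$ independent random $s^2$-subsets of $[s^3]$. Each misses a given $\tau$-set with probability at least $(1-1/(s-1))^\tau\ge n^{-1+\eta/2}$. Since $s^{3\tau}\exp(-n^{\eta/2})<1$, there is a choice for which no $\tau$-set meets all $n$ subsets.

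Replace each point by $b=\lfloor\tau m'/s^3\rfloor$ colors, and give the resulting $n$ lists to the vertices of each part. Every part needs more than $\tau$ colors, but there are at most $\tau m'$ colors in all. So $\chi_l(K_{n\star m'})>bs^2=(1-\eta-o(1))m'\ln n$.
\end{proof}

In Construction \ref{c2}, take
\[ d=\lfloor\sqrt N/\ln^2N\rfloor,\qquad w=\lceil k/(4d)\rceil,\qquad h=2w-2,\qquad q=\lceil3\log_2N\rceil. \]
Then $h<k/(2d)$, $kd\le m/\ln^2N$ and $\iota d^2\le m/\ln^4N$. Hence the last term in Lemma \ref{network} is some $c=O(m/\ln N)$. Since $\binom{2q+1}{q+1}\ge N^3\ge m/w$, we may take $|\cF|=\lfloor(m-c)/w\rfloor$. Now $\chi(G^k)\le m$, and adding a disjoint $K_m$ gives equality. Also $m'\ge m-c-k=(1-o(1))m$. Lemma \ref{multi} with $n=d^2$ yields $f_k(m)\ge(1-o(1))m\ln N$.

\subsection{The upper bound}

\begin{lemma}\label{cover}
If $\omega(G^k)\le m$ and $m\ge k$, then every closed neighborhood in $G^k$ is covered by at most $31N$ cliques.
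\end{lemma}

\begin{proof}
Put $r=\lfloor k/2\rfloor$, $a=\lceil k/4\rceil$ and $b=r-a\ge0$. Then $2a+r\ge k$ and $b+1\ge k/5$. Balls of radius $r$ in $G$ are cliques of $G^k$, so they have at most $m$ vertices.

In a breadth-first tree rooted at $v$, call a vertex \emph{deep} if it has a descendant $b$ levels below it. Any vertex $y$ has at most $m/(b+1)\le5m/k$ deep descendants exactly $a$ levels below it, since these start disjoint paths on $b+1$ vertices within distance $r$ of $y$. Every vertex of depth at most $k$ is within distance $r$ of $v$ or of a deep vertex of depth $a$ or $2a$. This gives a cover by $1+5m/k+25(m/k)^2\le31(m/k)^2$ cliques. For even $k$, we may instead use the balls of radius $r$ around the at most $m$ vertices within distance $r$ of $v$.
\end{proof}

Alon \cite{Alon} colors a complete multipartite graph by assigning each list color to a random part, with some colors held in reserve. In a graph of unbounded order, such an assignment can fail somewhere, and the local lemma does not apply because one color can occur in arbitrarily many lists. The next proposition lets every vertex have its own successful assignment, nearly consistent with those of its neighbors.

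Throughout, $D$ is larger than an absolute constant, $p=\lceil\log_2(2D^2)\rceil$ and $\beta=p^{-7}$.

\begin{prop}\label{round}
Let $F$ be a graph of maximum degree at most $D$. For each vertex $v$, let $I_v$ be a set of at most $D$ indices, and let $A_v\subseteq\R^{I_v}$ have standard Gaussian measure at least $1/2$. Then there are points $x_v\in A_v$ and sets $X_v\subseteq I_v$ with $|X_v|\le81p^{16}$ such that
\[ |x_{u,i}-x_{v,i}|\le 9/p\qquad\text{for all } uv\in E(F)\text{ and } i\in (I_u\setminus X_u)\cap(I_v\setminus X_v). \]
\end{prop}

We prove this by minimizing an eigenvalue, and we first prepare the diagonal of the matrix. Fix one pair $(I,A)=(I_v,A_v)$. For $x\in\R^I$, define $\hat x\in\R^{I\times\{+,-\}}$ by $\hat x_{i,\pm}=\pm x_i$. For $y\in\R^{I\times\{+,-\}}$, put
\[ d_A(y)=\inf_{x\in A}\|(\hat x-y)_+\|,\qquad \hat\partial_i=\partial_{i,+}-\partial_{i,-},\qquad \cL=\sum_{i\in I}\hat\partial_i^2-y\cdot\nabla. \]
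The operator $\cL$ generates the Ornstein--Uhlenbeck semigroup
\[ P_s\phi(y)=\E\,\phi\big(e^{-s}y+\sqrt{1-e^{-2s}}\,\hat g\big), \]
where $g$ is a standard Gaussian vector in $\R^I$. Monotonicity below is coordinatewise.

\begin{lemma}\label{lyap}
There is a nonincreasing $C^2$ function $U$ with
\[ \|\nabla U\|\le1,\qquad \nabla^2U\succeq-p^2\,\mathrm{Id},\qquad U(y)\ge d_A(y+\tfrac2p\mathbf 1)-p \]
everywhere, and with $\cL U\le2-U$ on the box $\|y\|_\infty\le p$.
\end{lemma}

\begin{proof}
The function $d_A$ is nonincreasing and $1$-Lipschitz. Put $\phi(y)=\E\,d_A(y+p^{-1}\mathbf 1+p^{-2}g')$, where $g'$ is a standard Gaussian vector in $\R^{I\times\{+,-\}}$. Then $\phi$ is smooth, nonincreasing and $1$-Lipschitz, and its Hessian has norm at most $p^2$. The random shift has expected distance at most $1$ from the cube with side $[0,2/p]$. Hence
\[ d_A(y+\tfrac2p\mathbf 1)-1\le\phi(y)\le d_A(y)+1. \]
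Now $d_A(\hat g)$ is the distance from $g$ to $A$. It vanishes with probability at least $1/2$, and it has variance at most $1$ by the Gaussian Poincar\'e inequality. So its mean is at most $1$, and $\bar\phi=\E\phi(\hat g)\le2$.

For $s\ge0$, let $\phi_s=e^s(P_s\phi-\bar\phi)$. These functions are nonincreasing and $1$-Lipschitz, with Hessians of norm at most $p^2$. They satisfy $|\phi_s(0)|\le\sqrt{2D}$ and $\cL\phi_s=\partial_s\phi_s-\phi_s$. Let $\nu$ be the probability measure on $[0,\infty)$ proportional to $e^{-s}ds$ plus an atom of mass $2^{-p}$ at $0$. Define
\[ Z=\int e^{\phi_s}\,d\nu(s),\qquad U=\ln Z. \]
Monotonicity and the gradient bound pass to $U$. So does the lower bound on the Hessian, since $\nabla^2U$ is an average of the $\nabla^2\phi_s$ plus a covariance matrix. The atom gives $U\ge\phi-3-p\ln2$, which implies the stated lower bound on $U$.

All partial derivatives of $\phi_s$ have the same sign, so $\cL e^{\phi_s}\le e^{\phi_s}(\cL\phi_s+1)$. Integration by parts in $s$ gives
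\[ \int_0^\infty(\cL e^{\phi_s})e^{-s}\,ds\le-e^{\phi_0}+\int_0^\infty(2-\phi_s)e^{\phi_s-s}\,ds. \]
On the box, $\cL\phi_0+\phi_0\le2Dp^2+(2p+1)\sqrt{2D}\le2^p$, and therefore
\[ 2^{-p}\cL e^{\phi_0}\le e^{\phi_0}+2^{-p}(2-\phi_0)e^{\phi_0}. \]
Adding these and applying Jensen's inequality to $x\ln x$, we get $\cL Z\le Z(2-\ln Z)$. Finally, $\cL U\le\cL Z/Z$.
\end{proof}

The dimension count in Step 2 below follows a familiar idea from discrepancy theory, where a random direction is restricted to a subspace of small codimension; see \cite{BLV,LM}.

\begin{proof}[Proof of Proposition \ref{round}]
We may delete the edges $uv$ with $I_u\cap I_v=\emptyset$ and assume that $F$ is connected. Each vertex $v$ receives a variable $y_v\in\R^{I_v\times\{+,-\}}$. A \emph{link} is a triple $e=(u,v,i)$ with $uv\in E(F)$ and $i\in I_u\cap I_v$. It joins the coordinates $(u,i,+)$ and $(v,i,-)$, and we put $z_e=y_{u,i,+}+y_{v,i,-}$. Each vertex is in at most $2D^2\le2^p$ links.

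\medskip\noindent\textbf{Step 1.} The minimization problem.

Let $\gamma(z)=2^{-p}(1+(pz)_+^p)$. Then
\begin{equation}\label{gamma}
0\le\gamma'\le p^2\gamma,\qquad 0\le\gamma''\le p^4\gamma,\qquad z\gamma'=p(\gamma-2^{-p}).
\end{equation}
Let $U_v$ be given by Lemma \ref{lyap}. Put $\kappa(t)=(t_+/p)^p$ and
\[ W_v=\beta U_v(y_v)+\sum_j\kappa(y_{v,j}). \]
Treating $t\ge\sqrt p$ and $t\le\sqrt p$ separately shows that $\kappa''-t\kappa'\le2^{-p}-\kappa$. Hence, on the box $\|y_v\|_\infty\le p$,
\begin{equation}\label{W}
W_v\ge-1,\qquad\nabla^2W_v\succeq-\beta p^2\,\mathrm{Id},\qquad\cL W_v\le1-W_v.
\end{equation}

Let $M(y)$ be the symmetric matrix with $M_{vv}=W_v$, in which $M_{uv}$ for $u\ne v$ is the sum of $\gamma(z_e)$ over the links between $u$ and $v$. By the Perron--Frobenius theorem, its largest eigenvalue $\rho$ is simple. So $\rho$ is a $C^2$ function of $y$, and it is nondecreasing in the entries of $M$.

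Lowering all coordinates above $p$ to $p$ increases no entry, because $\kappa'\ge1>\beta$ there. After this, raising all coordinates below $-p$ to $-p$ increases no entry either, because the affected links have $z_e\le0$. Thus $\rho$ attains its minimum over all $y$ at a point with $\|y\|_\infty\le p$. Fix such a point. We will show that $\rho\le7$.

Let $\psi>0$ be the unit eigenvector for $\rho$. For $e=(u,v,i)$, write $w_e=\psi_u\psi_v$, and write $\gamma_e,\gamma_e',\gamma_e''$ for the values at $z_e$. Put $a_v=-\nabla W_v$. Since $\nabla\rho=0$,
\begin{equation}\label{first}
\psi_v^2a_{v,j}=2\sum_{e\ni(v,j)}w_e\gamma_e'.
\end{equation}
It follows that $0\le a_v\le-\beta\nabla U_v$, and so $\|a_v\|\le\beta$. The equation $M\psi=\rho\psi$ gives, for every $f:V(F)\to\R$,
\begin{equation}\label{dir}
(\psi f)^T(\rho\,\mathrm{Id}-M)(\psi f)=\sum_{e=(u,v,i)}w_e\gamma_e\,(f(u)-f(v))^2,
\end{equation}
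where $\psi f$ is the pointwise product.

\medskip\noindent\textbf{Step 2.} The second derivative.

Let $S$ be the span of the eigenvectors of $\rho\,\mathrm{Id}-M$ with eigenvalue at most $\beta$, and let $q=\dim S\ge1$. Consider families $f=(f_i)$, indexed by $\bigcup_v I_v$, with $\psi f_i\in S$. We give them the norm $\|f\|^2=\sum_i\|\psi f_i\|^2$.

Move each $y_v$ in the direction $\hat\xi_v$, where $\xi_v=(f_i(v))_{i\in I_v}$. Primes on $z_e$, $M$ and $\rho$ denote derivatives in this direction. Thus $z_e'=f_i(u)-f_i(v)$ for $e=(u,v,i)$. The vector $b=M'\psi$ is given by
\begin{equation}\label{b}
b_v=-\psi_v\langle a_v,\hat\xi_v\rangle+\psi_v^{-1}\sum_{e\ni v}w_e\gamma_e'z_e'.
\end{equation}
The second-order perturbation formula reads $\rho''=\psi^TM''\psi+2b^T(\rho\,\mathrm{Id}-M)^{+}b$, where $^+$ denotes the pseudoinverse. Define the quadratic form
\[ Q(f)=\sum_v\psi_v^2\,\nabla^2W_v(\hat\xi_v,\hat\xi_v)+2\sum_ew_e\gamma_e''(z_e')^2+\frac2\beta\|b\|^2. \]
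Its first two terms sum to $\psi^TM''\psi$. If $b\perp S$, then $Q(f)\ge\rho''\ge0$. This condition consists of $q$ linear equations, so $Q$ has at most $q$ negative eigenvalues. By \eqref{W}, each is at least $-2\beta p^2$. Therefore
\begin{equation}\label{trace}
\operatorname{tr}Q\ge-2\beta p^2q.
\end{equation}

Now let the $\psi f_i$ be independent standard Gaussian vectors in $S$, so that $\E Q(f)=\operatorname{tr}Q$. Put $\sigma_v=\E f_i(v)^2$ and $\delta_e=\E(z_e')^2$. The $f_i$ are identically distributed, so \eqref{dir} and the triangle inequality give
\begin{equation}\label{sig}
\sum_v\psi_v^2\sigma_v=q,\qquad\sum_ew_e\gamma_e\delta_e\le\beta q,\qquad(\sqrt{\sigma_u}-\sqrt{\sigma_v})^2\le\delta_e\ \text{ for } e=(u,v,i).
\end{equation}
The first term of \eqref{b} has second moment at most $\psi_v^2\sigma_v\beta^2$. In the second term, different indices $i$ contribute independent centered variables. Apply the Cauchy--Schwarz inequality for each index, and use \eqref{first} with $a_{v,i,\pm}\le\beta$. This bounds its second moment by $\beta\sum_{e\ni v}w_e\gamma_e'\delta_e$. By \eqref{gamma} and \eqref{sig},
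\[ \E\|b\|^2\le(2+4p^2)\beta^2q,\qquad \E\sum_ew_e\gamma_e''(z_e')^2\le p^4\beta q. \]
Since $\beta=p^{-7}$, inequality \eqref{trace} now implies $\sum_v\psi_v^2\sigma_v\sum_i\hat\partial_i^2W_v\ge-q$. By \eqref{W}, we have $\sum_i\hat\partial_i^2W_v\le1-W_v-\langle a_v,y_v\rangle$. Hence
\begin{equation}\label{key}
\sum_v\psi_v^2\sigma_vW_v+\sum_v\psi_v^2\sigma_v\langle a_v,y_v\rangle\le2q.
\end{equation}

\noindent\textbf{Step 3.} Bounding $\rho$.

In the following sums, $e=(u,v,i)$. Put
\[ T=\sum_ew_e\gamma_e(\sigma_u+\sigma_v),\qquad T_0=2^{-p}\sum_ew_e(\sigma_u+\sigma_v)\le T. \]
By \eqref{sig}, $w_e(\sigma_u+\sigma_v)\le w_e\delta_e+\psi_u^2\sigma_u+\psi_v^2\sigma_v$, and so $T_0\le2q$. By \eqref{first} and $\|y\|_\infty\le p$, the second sum in \eqref{key} satisfies
\begin{align*}
2\sum_ew_e\gamma_e'(\sigma_uy_{u,i,+}+\sigma_vy_{v,i,-})
&\ge\sum_ew_e\gamma_e'\big((\sigma_u+\sigma_v)z_e-2p|\sigma_u-\sigma_v|\big)\\
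&\ge p(T-T_0)-\sum_ew_e\gamma_e\,2p^3\sqrt{2\delta_e(\sigma_u+\sigma_v)}\\
&\ge2(T-T_0)-(T+2p^6\beta q)\ \ge\ T-5q.
\end{align*}
Multiply the $v$th row of $M\psi=\rho\psi$ by $\psi_v\sigma_v$ and sum over $v$. With \eqref{key}, this gives
\[ \rho q=\sum_v\psi_v^2\sigma_vW_v+T\le7q. \]

So $\rho\le7$. The $1\times1$ and $2\times2$ principal submatrices give $W_v\le7$ and $\gamma_e\le8$. The latter implies $z_e\le3/p$. The former implies $U_v(y_v)\le7p^7$, so some $x_v\in A_v$ has $\|(\hat x_v-y_v-\frac2p\mathbf 1)_+\|\le9p^7$. Let $X_v$ consist of the indices $i$ with $\hat x_{v,i,\pm}>y_{v,i,\pm}+3/p$ for one of the signs. Then $|X_v|\le81p^{16}$. For a link $e=(u,v,i)$ with $i\notin X_u\cup X_v$, we have $x_{u,i}-x_{v,i}\le z_e+6/p\le9/p$. The link $(v,u,i)$ gives the opposite inequality.
\end{proof}

\begin{lemma}\label{upper}
Fix $\eta\in(0,1)$, let $\alpha$ be sufficiently large, and let $m^3\ge\alpha$. Suppose that $H$ has a proper $m$-coloring in which each vertex has at most $\alpha$ neighbors in each class. Then $\chi_l(H)\le\lceil(1+\eta)^3m\ln\alpha\rceil$.
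\end{lemma}

\begin{proof}
Let $j(v)\in[m]$ be the class of $v$, and let the lists $L(v)$ have the stated size. We use Proposition \ref{round} twice, with $D=m^{13}$. Put $B=81p^{16}=O(\ln^{16}m)$ and $\tau=10/p$.

Say that a coordinate of a vector \emph{wins} if it exceeds all the others by at least $\tau$. Two vectors that differ by at most $9/p$ in coordinates $j$ and $j'$ cannot have $j$ and $j'$ as distinct winners. For a standard Gaussian vector $g$ with $n\le D$ coordinates, a change of mean and Jensen's inequality show that a given coordinate wins with probability
\[ \frac1n\E\,e^{-\tau\max_jg_j-\tau^2/2}\ge\frac1ne^{-\tau\sqrt{2\ln n}-\tau^2/2}=\frac{1-o(1)}n. \]

\noindent\textbf{Step 1.} A partial coloring.

Put $n=\lceil(1+\eta)m\rceil$, and let $I_v=\big(\bigcup_{u\in N[v]}L(u)\big)\times[n]$. Given $x\in\R^{I_v}$, the \emph{label} of a color $c$ is the winner of $(x_{c,j})_{j\in[n]}$, if there is one. Call $c$ \emph{reserved} if its label exceeds $m$. Call a neighbor $u$ of $v$ \emph{served} if some color of $L(u)$ has label $j(u)$. Let $A_v$ be the set of $x$ for which $L(v)$ contains at least $2m$ reserved colors and at most $4m\alpha^{-\eta}$ neighbors of $v$ are unserved.

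For Gaussian $x$ the labels are independent, and each value has probability at least $1/((1+\eta)^2m)$. The number of reserved colors in $L(v)$ is thus binomial with mean at least $\eta m\ln\alpha$. Each of the at most $m\alpha$ neighbors is unserved with probability at most $\alpha^{-1-\eta}$. By the inequalities of Chebyshev and Markov, $A_v$ has measure at least $1/2$.

Apply Proposition \ref{round} to $F=H^3$. At each $v$, take the labels given by $x_v$, and erase the label of every color that occurs in $X_v$. At most $B$ labels are erased at $v$. Two vertices within distance $3$ now never give different labels to the same color.

Color $u$ with some $c\in L(u)$ that has label $j(u)$ at a neighbor of $u$, whenever such a color exists. This partial coloring is proper. Each list $L(v)$ has a subset $L'(v)$ of $m$ colors that are still reserved at $v$, and no neighbor of $v$ has received any of them. The uncolored neighbors of $v$ consist of at most $4m\alpha^{-\eta}$ unserved vertices, together with vertices from the at most $B$ classes named by erased labels.

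\medskip\noindent\textbf{Step 2.} Completing the coloring.

Let $H'$ be the graph induced by the uncolored vertices. If $\alpha\le\sqrt m$, its maximum degree is at most $4m\alpha^{-\eta}+B\sqrt m<m$, and we color it greedily from the lists $L'$.

If $\alpha>\sqrt m$, the set $J_v$ of classes meeting the closed neighborhood of $v$ in $H'$ has size at most $5m^{1-\eta/2}$. Take $F=H'$ and $I_v=L'(v)\times J_v$. Let $A_v$ be the event that $j(v)$ wins in $(x_{c,j})_{j\in J_v}$ for more than $B$ colors $c$. The number of such colors is binomial with mean at least $m^{\eta/2}/6$, so $A_v$ has measure at least $1/2$. Apply Proposition \ref{round}, and give $v$ one of these colors that does not occur in $X_v$. If adjacent vertices $u$ and $v$ received the same color, then $j(u)$ and $j(v)$ would be distinct winners of two vectors that differ by at most $9/p$ in these coordinates. So the coloring is proper.
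\end{proof}

If $\chi(G^k)=m$, then by Lemma \ref{cover} each vertex of $G^k$ has at most $31N$ neighbors in each color class. Lemma \ref{upper} with $\alpha=31N$ gives $f_k(m)\le(1+o(1))m\ln N$. This completes the proof of Theorem \ref{main2}.

Since $m/k\le N\le(m/k)^2$, Theorem \ref{main2} gives Corollary \ref{order} when $m/k$ is large. When $m/k$ is bounded, the corollary follows from Theorem \ref{main}(3) and the greedy bound $f_k(m)\le31Nm$ supplied by Lemma \ref{cover}.

\section{Remark}

Kim, Kwon and Park \cite{KKP} asked whether there is a $k$ such that the $k$th power of every claw-free graph is chromatic-choosable. Hasanvand \cite{H} excluded $k=2$. A small change to Construction \ref{c1} excludes all larger values.

\begin{prop}
For every $k\ge3$, there is a claw-free graph $G$ with $\chi_l(G^k)>\chi(G^k)$.
\end{prop}

\begin{proof}
For odd $k$, use the points with level in $\mathbb Z+\frac12$ in Construction \ref{c1}, with $n=k$. All six branch vertices become triangles, so the graph is claw-free. As in Lemma \ref{levels}, its $k$th power is the join of $(k+1)/2\ge2$ copies of $K_3\square K_3$, and Lemma \ref{count} applies.

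For $k=2r\ge4$, start with $F_k$ and replace each $x_i$ by a clique on four vertices. Join each of these to exactly two of the three neighbors of $x_i$, using every pair. The result $G$ is claw-free. Distances between old vertices are unchanged, and the distance from a new vertex to an old one exceeds the distance from its $x_i$ by at most $1$. Hence $G^k$ is the join of $r-1$ copies of $K_3\square K_3$ and a graph on the $21$ vertices of levels $0$ and $1$. It is $(3r+4)$-colorable and is partitioned into three cliques of this size. Lemma \ref{count} applies with $t=r\ge2$.
\end{proof}

When $m/k$ is bounded, our results give the gap only up to a constant factor. In particular, we do not know the exact size of the jump at the threshold.

\begin{question}
For $m=\lfloor3k/2\rfloor+1$, does $f_k(m)/m$ tend to $10/9$ as $k\to\infty$?
\end{question}

\end{document}
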